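\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\refstepcounter{section}\vspace{3.0mm}
\begin{center}\thesection. {\sc #1}\end{center}\vspace{3.0mm}}
\newcommand{\subheading}[2]{\vspace{3.0mm}
\begin{center}#1. {\sc #2}\end{center}\vspace{3.0mm}}

\begin{document}
\baselineskip=17pt

\begin{center}
{\bf SHARP BOUNDS FOR THE NUMBER OF SQUARES IN THE RECURRENCE
SEQUENCES ATTACHED TO THE DIOPHANTINE EQUATION} $x^{2}+n=dy^{4}$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7.0mm}

\begin{quote}
{\footnotesize The solutions of $x^{2}+n=dy^{2}$ fall into orbits under
the square of a unit. Voutier has conjectured that $y$ takes at most four
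distinct square values on an orbit, and at most two if $|n|$ is a square.
We prove this for all $n>0$, provided that the unit exceeds an effective
constant times a fixed power of the initial value $y_{0}$. For each
$y_{0}$, only finitely many such sequences are left out. Our bound is
three in general and two when $n$ is a square, and both numbers are best
possible. The proof combines Pad\'e approximations to $z^{1/4}$ with an
auxiliary function of four terms.}
\end{quote}

\heading{Introduction}

This paper is concerned with the number of solutions of the diophantine
equation
\begin{equation}
\label{eq:quartic}
x^{2}+n=dy^{4},
\end{equation}
or, what amounts to the same, with the squares in certain binary
recurrence sequences.

Let $d$ be a positive integer which is not a square. Let $t$ and $u$ be
positive integers with $t^{2}-du^{2}=\pm 4$ and put
$\epsilon=(t+u\sqrt{d})/2$. Given integers $x_{0}$ and $y_{0} \geq 1$,
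define rational numbers $x_{k}$ and $y_{k}$, for $k \in \bbZ$, and an
integer $n$ by
\begin{equation}
\label{eq:seq}
x_{k}+y_{k}\sqrt{d}=\left( x_{0}+y_{0}\sqrt{d} \right) \epsilon^{2k}
\hspace{5.0mm} \mbox{and} \hspace{5.0mm} n=dy_{0}^{2}-x_{0}^{2}.
\end{equation}
Then $x_{k}^{2}+n=dy_{k}^{2}$ for all $k$. By a square we always mean the
square of a positive integer, so each square among the $y_{k}$ gives a
solution of (\ref{eq:quartic}).

The case $n=1$ goes back to Ljunggren \cite{Ljung}, and Chen and Voutier
\cite{CV} showed that (\ref{eq:quartic}) then has at most one solution in
positive integers for $d \geq 3$. The hypergeometric method has since been
applied to other families by Togb\'e, Voutier and Walsh \cite{TVW},
Akhtari \cite{Akh}, and Stoll, Walsh and Yuan \cite{SWY}.

For the general sequence, Voutier \cite{V2} made the following conjecture:
{\em there are at most four distinct squares among the $y_{k}$; at most
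three if the square-free part of $|n|$ divides $2p$ for an odd prime $p$;
and at most two if $|n|$ is a square.} The best results towards it that we
know of are his own, and concern $n>0$.

\begin{theorem}[Voutier \cite{V2}]
\label{thm:A}
If $y_{0}=1$ and $n$ is a square, then there are at most three distinct
squares among the $y_{k}$. There are at most two, except possibly when
$u \leq 2$ and one of $y_{\pm 1}$ is a square.
\end{theorem}

In later work he allowed other values of $y_{0}$ and $n$.

\begin{theorem}[Voutier \cite{V3,V4}]
\label{thm:B}
Let $n>0$ and let $y_{0}$ be a square. At most four distinct squares among
the $y_{k}$ exceed a certain explicit bound, and at most two if $n$ is a
square. Once $d$ is sufficiently large, there are at most nine distinct
squares in all, and at most five if $n$ is a square.
\end{theorem}

The difficulty in going further lies with the terms $y_{\pm 1}$. Two
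squares in the sequence produce an approximation, with exponent four, to
the fourth root of a number $e^{i\varphi}$ determined by the smaller
square. If this number has height $X$ and $\varphi=X^{-\eta}$, then the
classical Pad\'e approximations give a measure with exponent about
$2\eta/(2\eta-1)$. This is less than four only for $\eta>2/3$, whereas
$y_{\pm 1}$ can give $\eta=2/3+o(1)$ even when $y_{0}=1$. We shall
use the classical approximations only to force the two squares far apart.
An auxiliary function which still works below $\eta=2/3$ then excludes the
second square. This leads to the following result.

\begin{theorem}
\label{thm:C}
There is an effectively computable absolute constant $c_{1} \geq 1$ with
the following property. Let $n>0$, and call a term $y_{k}$ large if
$X=y_{k}\sqrt{d}$ satisfies
\begin{equation}
\label{eq:large}
X^{17} \geq c_{1}n^{25}, \hspace{5.0mm} dX \geq c_{1}n^{2}
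\hspace{5.0mm} \mbox{and} \hspace{5.0mm} dX^{49} \geq c_{1}n^{74}.
\end{equation}
Then there is at most one $k$ with $x_{k}>0$, and at most one $k$ with
$x_{k}<0$, for which $y_{k}$ is a large square. If $n$ is a square, then
all the large squares among the $y_{k}$ are equal.
\end{theorem}

For instance, (\ref{eq:large}) holds whenever
$y_{k} \geq c_{1}n^{2}/\sqrt{d}$. Its more precise form is what allows us
to include $y_{\pm 1}$, and in Section~4 we deduce our main result from it.

\begin{theorem}
\label{thm:D}
There is an effectively computable absolute constant $c_{2}$ such that, if
\begin{equation}
\label{eq:hyp}
n>0 \hspace{5.0mm} \mbox{and} \hspace{5.0mm}
u\sqrt{d} \geq c_{2}\,y_{0}^{100},
\end{equation}
then $y_{k}$ is a square for at most one $k>0$ and at most one $k<0$. In
particular, there are at most three squares among the $y_{k}$. If,
moreover, $n$ is a square, then there are at most two distinct squares
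among them.
\end{theorem}

When $n>0$ we have $|x_{0}|<y_{0}\sqrt{d}$. Hence, for each $y_{0}$, all
three parts of Voutier's conjecture hold for every sequence with $n>0$
outside a finite, effectively computable, set.

Neither bound in Theorem~\ref{thm:D} can be lowered. For $t \geq 5$, take
$u=1$, $d=t^{2}+4$, $x_{0}=t-4$ and $y_{0}=1$. Then
\begin{displaymath}
y_{1}=(t-1)^{2}, \hspace{5.0mm} y_{-1}=2t+1
\hspace{5.0mm} \mbox{and} \hspace{5.0mm} n=4(2t-3).
\end{displaymath}
If $2t+1$ is a square, there are three distinct squares. If $2t-3$ is a
square, then so is $n$ and there are two. Multiplying $x_{0}$ and $y_{0}$
by $b^{2}$ gives such examples with $y_{0}=b^{2}$ for any $b$.

As an application, consider $x^{2}-(a^{2}+b^{2})y^{4}=-b^{2}$. Under
hypotheses which place all of its coprime solutions in one sequence
(\ref{eq:seq}) with $y_{0}=1$, Voutier \cite{V1} showed that there are at
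most three such solutions in positive integers. Theorem~\ref{thm:D}
replaces three by two for all but finitely many pairs $(a,b)$.

We do not prove the whole conjecture. Our results say nothing about $n<0$,
and when $y_{0}$ is large compared with $\epsilon$ they control only the
large squares. We have not calculated $c_{1}$ and $c_{2}$, whereas the
bounds in Theorem~\ref{thm:B} are explicit.

Several ingredients of the proof have earlier sources. The passage from
squares to fourth powers in Lemmas~\ref{lem:ident} and \ref{lem:pair} is a
form of the one used in \cite{TVW,SWY,V2}. Enlarging a gap by successive
Pad\'e approximations is a device of Evertse \cite{Ev}, also used in
\cite{Akh}. That auxiliary functions of higher degree apply beyond the
hypergeometric range was shown, for roots of rational numbers, by Bombieri
and Mueller \cite{BM}. We need a version which is uniform over all
imaginary quadratic fields, and we prove it directly.

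\heading{Preliminaries}

\noindent
{\bf Notation.} We write $H$ for the absolute multiplicative Weil height.
Powers of $z$ take their principal values on
$\Omega=\bbC \setminus (-\infty,0]$. The letter $c$ denotes an effectively
computable absolute constant, not always the same one. The constants implied
by $\ll$ and $\gg$ are also absolute and effectively computable.

\vspace{3.0mm}

Our lower bounds all come from the following form of Liouville's inequality.

\begin{lemma}
\label{lem:liouville}
Let $w$ and $\gamma$ be elements of absolute value one in an imaginary
quadratic field $K$.

\noindent
{\rm (i)} If $q$ is a positive integer and $q\gamma$ is an algebraic
integer, then $H(\gamma) \leq \sqrt{q}$.

\noindent
{\rm (ii)} Let $F \in \bbZ[Z,W]$ have degree at most $R$ in $Z$ and at most
$m$ in $W$. If $F(w,\gamma) \neq 0$, then
$|F(w,\gamma)| \geq H(w)^{-R}H(\gamma)^{-m}$.
\end{lemma}

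\begin{proof}
Let $\mathfrak{w}$ and $\mathfrak{g}$ be the denominator ideals of $w$ and
$\gamma$ in $K$. Their norms are $H(w)^{2}$ and $H(\gamma)^{2}$.

(i) As $\overline{\gamma}=1/\gamma$, the numerator ideal of $\gamma$ is
$\overline{\mathfrak{g}}$. So $\mathfrak{g}$ and $\overline{\mathfrak{g}}$
are coprime. Both divide $q$, and hence so does the norm of $\mathfrak{g}$.

(ii) The ideal $F(w,\gamma)\mathfrak{w}^{R}\mathfrak{g}^{m}$ is integral and
non-zero, so its norm is at least one.
\end{proof}

Next we record what we need about the classical Pad\'e approximations.

\begin{lemma}
\label{lem:pade}
For a positive integer $r$, put
\begin{displaymath}
P_{r}(z)={}_{2}F_{1}(-r,-r-1/4;3/4;z)
\hspace{5.0mm} \mbox{and} \hspace{5.0mm} Q_{r}(z)=z^{r}P_{r}(1/z).
\end{displaymath}

\noindent
{\rm (i)} These are polynomials of degree $r$ with positive rational
coefficients, and $z^{1/4}Q_{r}(z)-P_{r}(z)$ has a zero of order exactly
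$2r+1$ at $z=1$.

\noindent
{\rm (ii)} There is an effectively computable $\kappa_{r}>0$ such that
\begin{displaymath}
H \left( \frac{P_{r}(w)^{4}}{wQ_{r}(w)^{4}} \right)
\geq \kappa_{r}H(w)^{4r+1}
\end{displaymath}
for every algebraic number $w$ with $wQ_{r}(w) \neq 0$.
\end{lemma}

\begin{proof}
(i) The first assertion is clear from the hypergeometric series. The second
follows from the identity
\begin{displaymath}
z^{1/4}Q_{r}(z)-P_{r}(z)=\frac{\Gamma(r+5/4)}{r!\,\Gamma(1/4)}
\int_{1}^{z}(1-v)^{r}(v-z)^{r}v^{-r-3/4}\,dv,
\end{displaymath}
valid on $\Omega$, for which see \cite[Lemma~2.2 and the proof of
Lemma~2.3]{CV}.

(ii) The Wronskian of $P_{r}$ and $z^{1/4}Q_{r}$ is $z^{-3/4}S(z)$, where
\begin{displaymath}
S=P_{r}\left( Q_{r}/4+zQ_{r}' \right)-zP_{r}'Q_{r}.
\end{displaymath}
The polynomial $S$ has degree at most $2r$, it is not zero at $z=0$ and, by
(i), it vanishes to order at least $2r$ at $z=1$. So it has no other zero.
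A common zero of $P_{r}$ and $Q_{r}$ would be a zero of $S$, and
$P_{r}(1)>0$. Thus $P_{r}$ and $zQ_{r}$ are coprime, and the rational
function $P_{r}^{4}/(zQ_{r}^{4})$ has degree $4r+1$.

For a rational function $f$ of degree $D \geq 1$ over $\bbQ$, the quotient
$H(f(w))/H(w)^{D}$ is bounded below by an effectively computable positive
constant depending only on $f$ (see \cite[Theorem~B.2.5]{HS} and its proof).
This gives (ii).
\end{proof}

The next two lemmas provide our auxiliary function and limit its order of
vanishing away from $z=1$. We shall use the fact that
\begin{equation}
\label{eq:binom}
8^{m}\binom{\nu+s/4}{m} \in \bbZ
\end{equation}
for non-negative integers $m$, $\nu$ and $s$. Indeed, this number is
$p$-integral for odd $p$, and it is $2^{m}/m!$ times an integer.

\begin{lemma}
\label{lem:aux}
Let $R$, $M_{0}$ and $M_{1}$ be positive integers such that
\begin{displaymath}
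E=4R+3-M_{0}-M_{1}
\end{displaymath}
is non-negative. Then there are polynomials
$A_{0},\ldots,A_{3} \in \bbZ[z]$ of degree at most $R$, not all zero, with
coefficients at most $\exp \left( cR^{2}/(E+1) \right)$ in absolute value,
which have the following property. Writing $h_{s}(z)=A_{s}(z)z^{s/4}$, the
functions
\begin{displaymath}
F_{0}=h_{0}+h_{1}+h_{2}+h_{3}
\hspace{5.0mm} \mbox{and} \hspace{5.0mm} F_{1}=h_{1}+2h_{2}+3h_{3}
\end{displaymath}
vanish at $z=1$ to orders at least $M_{0}$ and $M_{1}$, respectively.
\end{lemma}

\begin{proof}
Write $A_{s}(z)=\sum_{\nu=0}^{R}p_{s,\nu}z^{\nu}$. We must solve
\begin{displaymath}
\sum_{s=0}^{3}\sum_{\nu=0}^{R}p_{s,\nu}\,s^{l}\,8^{m}\binom{\nu+s/4}{m}=0
\hspace{7.0mm} (l=0,1; \ 0 \leq m<M_{l}),
\end{displaymath}
where $0^{0}=1$. These are $M_{0}+M_{1}$ equations in $4R+4$ unknowns. Their
coefficients are integers, by (\ref{eq:binom}). Cauchy's inequality, applied
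to $(1+v)^{\nu+s/4}$ on the unit disc, bounds the binomial coefficients by
$2^{R+1}$. So the coefficients are at most
$B=3 \cdot 8^{4R+3}2^{R+1}$ in absolute value. By Siegel's lemma
\cite[Lemma~D.4.1]{HS}, there is a non-zero integer solution with
\begin{displaymath}
\max |p_{s,\nu}| \leq \left( (4R+4)B \right)^{(M_{0}+M_{1})/(E+1)},
\end{displaymath}
which is a bound of the required form.
\end{proof}

\begin{lemma}
\label{lem:zero}
In Lemma~$\ref{lem:aux}$, suppose that $M_{0} \geq M_{1}$ and $E<R-2$. Then
$h_{0},\ldots,h_{3}$ are linearly independent over $\bbC$, and a non-trivial
linear combination of them vanishes to order at most $E+5$ at each point
$w \neq 1$ of $\Omega$.
\end{lemma}

\begin{proof}
Let $L$ be the number of non-zero $h_{s}$. These $L$ functions are linearly
independent, as the exponents $s/4$ are distinct modulo one. Let $V$ be
their span. The operator $z\,d/dz$ takes $h_{s}$ to $z^{s/4}$ times a
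polynomial of degree at most $R$. Hence their Wronskian $\mathcal{W}$ is a
power of $z$ times a non-zero polynomial of degree at most $LR$, and so it
has at most $LR$ zeros in $\Omega$, counted with multiplicity.

If $e_{0}<\cdots<e_{L-1}$ are the orders of vanishing of the non-zero
elements of $V$ at a point of $\Omega$, then the order of $\mathcal{W}$
there is
\begin{equation}
\label{eq:wronsk}
\sum_{m=0}^{L-1}(e_{m}-m),
\end{equation}
and no term of this sum is negative.

We cannot have $L=1$, since $2M_{0} \geq 4R+3-E>3R$. Therefore $F_{0}$ and
$F_{1}$ are linearly independent, and at $z=1$ we have $e_{L-1} \geq M_{0}$
and $e_{L-2} \geq M_{1}$. By (\ref{eq:wronsk}), the order of $\mathcal{W}$
at $z=1$ is at least
\begin{displaymath}
M_{0}+M_{1}-5=4R-E-2>3R.
\end{displaymath}
Thus $L=4$, and $\mathcal{W}$ has order at most $E+2$ at $w$. Applying
(\ref{eq:wronsk}) at $w$ gives $e_{3}-3 \leq E+2$.
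\end{proof}

We now turn to the sequence (\ref{eq:seq}), and assume from here on that
$n>0$. The numbers $\alpha_{k}=x_{k}+y_{k}\sqrt{d}$ are then positive and
increase with $k$, and
\begin{equation}
\label{eq:xy}
2x_{k}=\alpha_{k}-\frac{n}{\alpha_{k}}, \hspace{7.0mm}
2y_{k}\sqrt{d}=\alpha_{k}+\frac{n}{\alpha_{k}}.
\end{equation}
So all the $y_{k}$ are positive, and they increase strictly in the range
where $x_{k}>0$. There is also a symmetry which we shall use more than once:
changing the sign of $x_{0}$ replaces $(x_{k},y_{k})$ by $(-x_{-k},y_{-k})$.

\begin{lemma}
\label{lem:ident}
Let $j \neq k$ and write $\epsilon^{k-j}=(T+U\sqrt{d})/2$, so that $T$ and
$U$ are integers with $U \neq 0$ and $T^{2}-dU^{2}=\pm 4$. Put
\begin{displaymath}
\zeta=x_{j}+i\sqrt{n}, \hspace{5.0mm} \zeta'=x_{k} \mp i\sqrt{n}
\hspace{5.0mm} \mbox{and} \hspace{5.0mm} \xi=\frac{y_{j}T+\zeta U}{2}.
\end{displaymath}
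Then $\xi\overline{\xi}=y_{j}y_{k}$ and
$\overline{\zeta}\xi^{2}=y_{j}^{2}\zeta'$. In particular,
$4y_{j}y_{k} \geq n$.
\end{lemma}

\begin{proof}
From $4\alpha_{k}=\alpha_{j}(T+U\sqrt{d})^{2}$ we get
\begin{displaymath}
4x_{k}=x_{j}(T^{2}+dU^{2})+2dy_{j}TU, \hspace{7.0mm}
4y_{k}=y_{j}(T^{2}+dU^{2})+2x_{j}TU.
\end{displaymath}
Since $\zeta\overline{\zeta}=dy_{j}^{2}$, it follows that
\begin{eqnarray*}
4\xi\overline{\xi} & = & y_{j}^{2}T^{2}+2x_{j}y_{j}TU+dy_{j}^{2}U^{2}
=4y_{j}y_{k} \hspace{3.0mm} \mbox{and} \\
4\overline{\zeta}\xi^{2} & = &
y_{j}^{2}\left( \overline{\zeta}T^{2}+2dy_{j}TU+\zeta dU^{2} \right)
=y_{j}^{2}\left( 4x_{k}-i\sqrt{n}\,(T^{2}-dU^{2}) \right).
\end{eqnarray*}
The last assertion holds because $\xi$ has imaginary part $U\sqrt{n}/2$.
\end{proof}

\begin{lemma}
\label{lem:pair}
Suppose that $y_{j}<y_{k}$ are squares, that $x_{j}>0$, and that either
$k>j$ or $n$ is a square. Put
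\begin{displaymath}
X=y_{j}\sqrt{d}, \hspace{5.0mm} X'=y_{k}\sqrt{d}, \hspace{5.0mm}
G=(y_{j}y_{k})^{1/4}, \hspace{5.0mm} \varphi=2\arcsin(\sqrt{n}/X)
\end{displaymath}
and $w=e^{i\varphi}$. Then $w$ lies in $K=\bbQ(\sqrt{-n})$, and there is
$\gamma \in K$ with $|\gamma|=1$ such that
\begin{equation}
\label{eq:heights}
H(w) \leq X, \hspace{5.0mm} H(\gamma) \leq G, \hspace{5.0mm}
H(\gamma^{4}/w) \leq X',
\end{equation}
and
\begin{equation}
\label{eq:close}
0<|\gamma-1| \leq \varphi, \hspace{7.0mm}
\left| \gamma-w^{1/4} \right| \leq \frac{\sqrt{n}}{X'}
=\frac{\sqrt{n}\,X}{dG^{4}}.
\end{equation}
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:ident}. The rational numbers $x_{j}$
and $x_{k}$ have integral squares, so they are integers. Hence $\zeta$ and
$\zeta'$ are algebraic integers, of absolute values $X$ and $X'$. The trace
and norm of $\xi$ are integers, so $\xi$ is an algebraic integer too.

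As $x_{j}>0$, we have $\arg \zeta=\varphi/2 \in (0,\pi/2)$ and
$w=\zeta/\overline{\zeta}$. Similarly
$\zeta'/\overline{\zeta'}=e^{i\psi}$, where
$|\psi|=2\arcsin(\sqrt{n}/X')<\varphi$. We take
\begin{displaymath}
\gamma=e^{i(\varphi+\psi)/4}.
\end{displaymath}
Then $0<\arg \gamma<\varphi/2$ and
$|\gamma-w^{1/4}| \leq |\psi|/4 \leq \sqrt{n}/X'$. Since $XX'=dG^{4}$, this
proves (\ref{eq:close}).

Because $y_{j}$ and $y_{k}$ are squares, $G^{2}=|\xi|$ is a positive
integer. By Lemma~\ref{lem:ident},
\begin{displaymath}
\left( \frac{\xi}{G^{2}} \right)^{4}
=\left( \frac{\xi}{\overline{\xi}} \right)^{2}
=\frac{\zeta\zeta'}{\overline{\zeta}\,\overline{\zeta'}}=\gamma^{4}.
\end{displaymath}
So $\gamma$ is $\xi/G^{2}$ times a power of $i$. If $k>j$, then $T$ and $U$
are positive, whence $0<\arg \xi<\varphi/2$, and this power of $i$ is one.
If $n$ is a square, then $i \in K$. In both cases $\gamma \in K$ and
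$G^{2}\gamma$ is an algebraic integer. The numbers $X^{2}w=\zeta^{2}$ and
$X'^{2}\gamma^{4}/w=\zeta'^{2}$ are also algebraic integers, so
(\ref{eq:heights}) follows from Lemma~\ref{lem:liouville}(i).
\end{proof}

\heading{Proof Of Theorem~\ref{thm:C}}

We first show that the approximation in (\ref{eq:close}) cannot exist when
$G \geq X^{8.5}$. We then show that two large squares would always satisfy
this inequality.

\subheading{3.1}{An Approximation Measure For Fourth Roots}

\begin{theorem}
\label{thm:E}
There is an effectively computable absolute constant $c_{3}$ with the
following property. Let $w=e^{i\varphi}$ and $\gamma$ be elements of
absolute value one in an imaginary quadratic field. Let $X \geq c_{3}$ and
$G \geq X^{8.5}$ be real numbers with
\begin{displaymath}
H(w) \leq X, \hspace{5.0mm} H(\gamma) \leq G
\hspace{5.0mm} \mbox{and} \hspace{5.0mm} 0<\varphi \leq X^{-0.66}.
\end{displaymath}
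Then
\begin{displaymath}
\left| \gamma-w^{1/4} \right|>\frac{X^{3/2}}{G^{4}}.
\end{displaymath}
\end{theorem}

\begin{proof}
Write $G=X^{\sigma}$, so that $\sigma \geq 8.5$, and
$\delta=|\gamma-w^{1/4}|$. We assume that
\begin{equation}
\label{eq:assume}
\delta \leq X^{1.5-4\sigma}
\end{equation}
and derive a contradiction. We may take $c_{3}$ so large that
$\varphi \leq 1/4$. Put
\begin{displaymath}
R=\lfloor 4.99\sigma-3 \rfloor, \hspace{5.0mm}
E=\lfloor 0.01\sigma \rfloor, \hspace{5.0mm}
M_{0}=E+5+\left\lceil \frac{R+3.01\sigma}{0.66} \right\rceil
\end{displaymath}
and $M_{1}=4R+3-E-M_{0}$. We claim that
\begin{eqnarray}
0.66(M_{0}-E-5) & \geq & R+3.01\sigma, \nonumber \\
\label{eq:params}
0.66(M_{1}-E-5)+4\sigma-1.5 & \geq & R+3.01\sigma
\hspace{3.0mm} \mbox{and} \\
8\sigma-3 & \geq & R+3.01\sigma. \nonumber
\end{eqnarray}

The first and third of these follow from the choice of $M_{0}$ and $R$.
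For the second, we have
\begin{displaymath}
0.66(M_{1}-E-5) \geq 0.66(4R-3E-8)-R-3.01\sigma,
\end{displaymath}
so it is enough that $0.64R \geq 2.02\sigma+1.98E+6.78$. Here the left-hand
side exceeds $3.19\sigma-2.56$ and the right-hand side is less than
$2.04\sigma+6.78$. As $1.15\sigma>9.34$, the claim holds.

The second inequality in (\ref{eq:params}) shows that $M_{1}>E+5$. Moreover
$R \geq 39$, $E<R-2$ and, since $\sigma \geq R/5$, we have
$M_{0}>2.4R$ and $M_{1}<1.6R+3<M_{0}$. So Lemmas~\ref{lem:aux} and
\ref{lem:zero} both apply. As $R^{2}/(E+1) \leq 2500\sigma$, the
coefficients $p_{s,\nu}$ of the $A_{s}$ are at most $c^{\sigma}$ in absolute
value.

Put $\lambda=\gamma/w^{1/4}$, so that $|\lambda|=1$ and
$|\lambda-1|=\delta$, and let
\begin{displaymath}
F=h_{0}+\lambda h_{1}+\lambda^{2}h_{2}+\lambda^{3}h_{3}.
\end{displaymath}
By Lemma~\ref{lem:zero}, $F^{(m)}(w) \neq 0$ for some $m \leq E+5$. Consider
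the non-zero number
\begin{displaymath}
\Xi=\frac{(8w)^{m}F^{(m)}(w)}{m!}
=\sum_{s=0}^{3}\sum_{\nu=0}^{R}p_{s,\nu}\,8^{m}\binom{\nu+s/4}{m}
w^{\nu}\gamma^{s}.
\end{displaymath}
By (\ref{eq:binom}) and Lemma~\ref{lem:liouville}(ii),
\begin{equation}
\label{eq:lower}
|\Xi| \geq X^{-R-3\sigma}.
\end{equation}

We now estimate $\Xi$ from above. On the disc $|z-1| \leq 1/2$, the
functions $h_{s}$, $F_{0}$ and $F_{1}$ are bounded by $c^{\sigma}$. By
Schwarz's lemma, $|F_{l}(z)| \leq c^{\sigma}(2|z-1|)^{M_{l}}$ there. We apply
Cauchy's inequality to $F_{l}$ on the circle $|z-w|=\varphi$, and to $h_{s}$
on the circle $|z-w|=1/4$. Since $m<M_{l} \leq 20\sigma$, we obtain
\begin{displaymath}
\frac{|F_{l}^{(m)}(w)|}{m!} \leq c^{\sigma}\varphi^{M_{l}-E-5}
\hspace{5.0mm} \mbox{and} \hspace{5.0mm}
\frac{|h_{s}^{(m)}(w)|}{m!} \leq c^{\sigma}.
\end{displaymath}
We also have the identity
\begin{displaymath}
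F=F_{0}+(\lambda-1)F_{1}
+(\lambda-1)^{2}\left( h_{2}+(\lambda+2)h_{3} \right).
\end{displaymath}
Therefore, by (\ref{eq:assume}) and (\ref{eq:params}),
\begin{displaymath}
|\Xi| \leq c^{\sigma}\left( \varphi^{M_{0}-E-5}
+\delta\varphi^{M_{1}-E-5}+\delta^{2} \right)
\leq 3c^{\sigma}X^{-R-3.01\sigma}.
\end{displaymath}
Together with (\ref{eq:lower}), this gives $X^{0.01} \leq 3c$, which is false
if $c_{3}$ is large enough.
\end{proof}

\subheading{3.2}{Excluding A Second Large Square}

We take $c_{1}$ to be sufficiently large. The implied constants below do not
depend on it.

Suppose that Theorem~\ref{thm:C} fails. A large term has
$x_{k}^{2}+n=dy_{k}^{2}>n$, so $x_{k} \neq 0$. Using (\ref{eq:xy}), and
changing the sign of $x_{0}$ if necessary, we therefore have large squares
$y_{j}<y_{k}$ with $x_{j}>0$, where either $k>j$ or $n$ is a square. Let
$X$, $X'$, $G$, $\varphi$, $w$ and $\gamma$ be as in Lemma~\ref{lem:pair},
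and put $\delta=|\gamma-w^{1/4}|$.

The first inequality in (\ref{eq:large}) gives $X \geq c_{1}^{1/17}$ and
$\pi\sqrt{n} \leq X^{0.34}$. Hence
\begin{equation}
\label{eq:phi}
\frac{2\sqrt{n}}{X} \leq \varphi \leq \frac{\pi\sqrt{n}}{X} \leq X^{-0.66}.
\end{equation}
The other two inequalities in (\ref{eq:large}) are the cases $r=1$ and
$r=25$ of
\begin{equation}
\label{eq:geom}
\frac{n^{3r-1}}{dX^{2r-1}} \leq \frac{1}{c_{1}}.
\end{equation}
The left-hand side is a geometric progression in $r$, so (\ref{eq:geom})
holds for $1 \leq r \leq 25$.

Let us first show that
\begin{equation}
\label{eq:nonzero}
Q_{r}(w)\gamma \neq P_{r}(w) \hspace{7.0mm} (1 \leq r \leq 25).
\end{equation}

As $\varphi$ is small, Lemma~\ref{lem:pade}(i) gives
\begin{equation}
\label{eq:remainder}
1 \ll |Q_{r}(w)| \ll 1, \hspace{7.0mm}
\varphi^{2r+1} \ll \left| w^{1/4}Q_{r}(w)-P_{r}(w) \right|
\ll \varphi^{2r+1}.
\end{equation}
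If $\gamma=P_{r}(w)/Q_{r}(w)$, it follows that $\delta \gg \varphi^{2r+1}$.
Then (\ref{eq:heights}), (\ref{eq:close}) and (\ref{eq:phi}) show that
\begin{displaymath}
H(\gamma^{4}/w) \leq X' \leq \frac{\sqrt{n}}{\delta} \ll X\varphi^{-2r}.
\end{displaymath}
On the other hand, $H(w) \geq 1/|w-1| \geq 1/\varphi$ by
Lemma~\ref{lem:liouville}(ii). So Lemma~\ref{lem:pade}(ii) yields
$H(\gamma^{4}/w) \gg \varphi^{-4r-1}$. Thus
$X \gg \varphi^{-2r-1} \geq X^{1.98}$, which is impossible for large $X$.
This proves (\ref{eq:nonzero}).

Next we prove, by induction on $r$, that
\begin{equation}
\label{eq:gap}
G \gg X^{-r}\varphi^{-2r-1} \hspace{7.0mm} (0 \leq r \leq 25).
\end{equation}

For $r=0$, Lemma~\ref{lem:liouville}(ii) and (\ref{eq:close}) give
$1/G \leq |\gamma-1| \leq \varphi$.

Now let $1 \leq r \leq 25$ and assume (\ref{eq:gap}) for $r-1$. In view of
(\ref{eq:nonzero}), we may clear the denominators of $P_{r}$ and $Q_{r}$ and
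apply Lemma~\ref{lem:liouville}(ii). With (\ref{eq:remainder}), this gives
\begin{equation}
\label{eq:step}
1 \ll X^{r}G\left| Q_{r}(w)\gamma-P_{r}(w) \right|
\ll X^{r}G\varphi^{2r+1}+X^{r}G\delta.
\end{equation}
Using in turn (\ref{eq:close}), the inductive hypothesis, (\ref{eq:phi}) and
(\ref{eq:geom}), we find that
\begin{displaymath}
X^{r}G\delta \leq \frac{\sqrt{n}\,X^{r+1}}{dG^{3}}
\ll \frac{\sqrt{n}\,X^{4r-2}\varphi^{6r-3}}{d}
\ll \frac{n^{3r-1}}{dX^{2r-1}} \leq \frac{1}{c_{1}}.
\end{displaymath}
For $c_{1}$ large enough, the last term in (\ref{eq:step}) can therefore be
absorbed into the left-hand side. This proves (\ref{eq:gap}) for $r$.

Taking $r=25$ in (\ref{eq:gap}), and using (\ref{eq:phi}), we get
$G \gg X^{8.66}$. As $X$ is large, $G \geq X^{8.5}$ and $X \geq c_{3}$. So
Theorem~\ref{thm:E} applies, and with (\ref{eq:close}) it gives
\begin{displaymath}
\frac{X^{3/2}}{G^{4}}<\delta \leq \frac{\sqrt{n}\,X}{dG^{4}}
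\leq \frac{X^{1.34}}{G^{4}}.
\end{displaymath}
This contradiction proves Theorem~\ref{thm:C}.

\heading{Proof Of Theorem~\ref{thm:D}}

We take $c_{2}=16^{25}c_{1}^{3}$.

Replacing $(x_{0},d,u)$ by $(ux_{0},du^{2},1)$ leaves $\epsilon$, $u\sqrt{d}$
and all the $y_{k}$ unchanged, and multiplies $n$ by $u^{2}$. So we may
assume that $u=1$, and then $\sqrt{d} \geq c_{2}y_{0}^{100}$.

We first check that $x_{k}$ has the same sign as $k$ for $k \neq 0$. Since
$|x_{0}|<y_{0}\sqrt{d}$, we have
\begin{displaymath}
\alpha_{0}=\frac{n}{y_{0}\sqrt{d}-x_{0}}>\frac{n}{2y_{0}\sqrt{d}}.
\end{displaymath}
Also $\epsilon^{2}>d/4$, so $\alpha_{k}>n\sqrt{d}/(8y_{0})>\sqrt{n}$ for
$k \geq 1$. By (\ref{eq:xy}), $x_{k}>0$ for these $k$. Changing the sign of
$x_{0}$ shows that $x_{k}<0$ for $k \leq -1$.

Now suppose that $k \neq 0$ and that $y_{k}$ is a square, and put
$X=y_{k}\sqrt{d}$. We shall show that $y_{k}$ is large. Clearly
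$X \geq \sqrt{d}$. By Lemma~\ref{lem:ident} with $j=0$, we also have
$X \geq n\sqrt{d}/(4y_{0})$. As $n \leq dy_{0}^{2}$, it follows that
\begin{displaymath}
\frac{X^{2}}{n^{3}} \geq \frac{1}{16y_{0}^{4}}
\hspace{5.0mm} \mbox{and} \hspace{5.0mm}
\frac{dX}{n^{2}} \geq \frac{\sqrt{d}}{4y_{0}^{3}} \geq c_{1}.
\end{displaymath}
Hence
\begin{eqnarray*}
\left( \frac{X^{17}}{n^{25}} \right)^{3}
& = & X\left( \frac{X^{2}}{n^{3}} \right)^{25}
\geq \frac{\sqrt{d}}{16^{25}y_{0}^{100}} \geq c_{1}^{3}
\hspace{3.0mm} \mbox{and} \\
\frac{dX^{49}}{n^{74}}
& = & \frac{dX}{n^{2}}\left( \frac{X^{2}}{n^{3}} \right)^{24}
\geq \frac{\sqrt{d}}{4 \cdot 16^{24}y_{0}^{99}} \geq c_{1}.
\end{eqnarray*}
So all three inequalities in (\ref{eq:large}) hold.

By Theorem~\ref{thm:C}, $y_{k}$ is a square for at most one $k>0$ and at most
one $k<0$. If $n$ is a square and both occur, then the two squares are equal.
The only other term is $y_{0}$, and Theorem~\ref{thm:D} is proved.

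\end{document}
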